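\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,times,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\setminus}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ov}{\overline}

\title[Exact Connectivity Gaps]{The Exact Connectivity Gaps Among
  Matroids With The Same Configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bonin and Long showed that matroids with the same configuration can
  differ arbitrarily in Tutte connectivity, in vertical connectivity,
  and in branch-width.  We determine exactly which pairs of values
  occur.  For each of these three invariants, positive integers
  $p\leq q$ are its values on two matroids with the same configuration
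  if and only if $q\leq 2p-1$, with one exception: branch-widths $2$
  and $3$ do not occur together.  Every pair that occurs is realized by
  transversal positroids.  We also show that graphic matroids are
  determined by their configurations, which answers the graphic case of
  a question of Bonin and Long.  Finally, we show that the bound for
  vertical connectivity has no counterpart for matroids that merely
  share a Tutte polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Tutte polynomial} of a matroid $M$,
$$T(M;x,y)=\sum_{A\subseteq E(M)}(x-1)^{r(M)-r(A)}(y-1)^{|A|-r(A)},$$
records how many subsets of $E(M)$ have each size and rank.  Derksen's
$\mathcal{G}$-invariant \cite{Derksen} refines it.  Finer still is the
\emph{configuration} of $M$, which consists of the abstract lattice of
cyclic flats, the size and rank of each cyclic flat, and $|E(M)|$.
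Eberhardt \cite{Eberhardt} introduced the configuration and proved that
it determines the Tutte polynomial; Bonin and Kung \cite{BK} proved
that it determines the $\mathcal{G}$-invariant.

Bonin and Long \cite{BL} showed that the configuration does not
determine the Tutte connectivity $\tau$, the vertical connectivity
$\kappa$, or the branch-width $bw$, even up to an additive constant.
For each positive integer $n$, they constructed pairs of transversal
positroids with the same configuration on which $\tau$ takes the values
$n+1$ and $2n+1$, on which $\kappa$ takes the values $2n+1$ and $4n+1$,
and on which $bw$ takes the values $6n+1$ and $7n+1$.  They gave no
upper bound on the gaps.  They asked whether such gaps also occur in
other classes, such as graphic matroids, binary matroids, or
minor-closed classes that are well-quasi-ordered.

We find all of the gaps.  We show that if $M$ and $N$ have the same
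configuration and positive rank, and $f$ is any of $\tau$, $\kappa$,
and $bw$, then
\begin{equation}\label{eq:main}
  f(N)\leq 2f(M)-1.
\end{equation}
Thus the configuration determines each of these invariants to within a
factor of two.  Conversely, every pair of values that
(\ref{eq:main}) allows is attained by transversal positroids, except
that a matroid of branch-width $2$ never has the same configuration as
one of branch-width $3$ (Theorems \ref{thm:conn} and \ref{thm:bw}).  In
particular, the examples in \cite{BL} are extremal for $\tau$ and
$\kappa$, while for branch-width their ratio, which tends to $7/6$, can
be raised to $2$ and no further.

The closest later work that we know of is by Bonin and de Mier
\cite{BdM}.  They introduced \emph{bumping}, which preserves the
configuration while trading two elements for one that is in more cyclic
flats and one that is in fewer; it applies when certain pairs of cyclic
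flats are not modular.  The same trade underlies our extremal examples.
They also showed that some matroids, including the lattice path
matroids that are fundamental transversal, are determined by their
configurations.  We prove that all graphic matroids are determined by
their configurations (Theorem \ref{thm:graphic}), so there are no gaps
at all among graphic or cographic matroids.

Inequality (\ref{eq:main}) can fail if we assume only that the Tutte
polynomials are equal: for every $r\geq 4$, we construct two rank-$r$
matroids with the same Tutte polynomial whose vertical connectivities
are $2$ and $r$ (Theorem \ref{thm:tutte}).  We do not know whether
$\tau$ or $bw$ can behave in this way, or whether (\ref{eq:main}) holds
for matroids with the same $\mathcal{G}$-invariant.  We also do not
settle the question of Bonin and Long for binary matroids or for
well-quasi-ordered classes in general.

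Section \ref{sec:background} collects background, and Section
\ref{sec:compare} develops the inequalities behind (\ref{eq:main}).
Section \ref{sec:conn} treats Tutte connectivity and vertical
connectivity, and Section \ref{sec:bw} treats branch-width.  Sections
\ref{sec:graphic} and \ref{sec:tutte} treat graphic matroids and the
Tutte polynomial, respectively.

Our notation follows Oxley \cite{Oxley}.  We write $[s,t]$ for
$\{s,s+1,\ldots,t\}$ and $[n]$ for $[1,n]$.  The complement of a set
$X$ in the ground set of the matroid under discussion is $\ov{X}$.  The
blocks of a partition may be empty.

\section{Background}\label{sec:background}

In this section, $M$ is a matroid on $E$, and $r^*$ and $\cl^*$ are the
rank function and closure operator of $M^*$.

\subsection{Tutte connectivity and vertical connectivity}

The \emph{connectivity function} of $M$ is
$$\lambda(X)=r(X)+r(\ov{X})-r(M)=r(X)+r^*(X)-|X|.$$
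A pair $(X,\ov{X})$ with $\lambda(X)<k$ is a \emph{$k$-separation} if
both sets have size at least $k$, and a \emph{vertical $k$-separation}
if both have rank at least $k$.  The \emph{Tutte connectivity}
$\tau(M)$ is the least $k$ for which there is a $k$-separation, or
$\infty$ if there is none.  The \emph{vertical connectivity}
$\kappa(M)$ is the least $k$ for which there is a vertical
$k$-separation, or $r(M)$ if there is none.  Since $\lambda(X)<r(X)$ if
and only if $\ov{X}$ does not span,
\begin{equation}\label{eq:kappa}
  \kappa(M)=\min\bigl(\{r(M)\}\cup\{\lambda(X)+1\,:\,
  \text{neither $X$ nor $\ov{X}$ spans}\}\bigr).
\end{equation}
Let $g(M)$ be the least size of a circuit.  If $M$ is not uniform, then
\begin{equation}\label{eq:tau}
  \tau(M)=\min\{\kappa(M),g(M)\};
\end{equation}
see \cite[Section 8.6]{Oxley}.

The \emph{local connectivity} of $X$ and $Y$ is
$\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$.  It is monotone in each argument,
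and it is unchanged if either set is replaced by its closure.  We have
$r(X\cap Y)\leq\sqcap(X,Y)$, and $(X,Y)$ is a \emph{modular pair} if
equality holds.  Writing $\sqcap^*$ for local connectivity in $M^*$,
for disjoint sets $X$ and $Y$ we have
\begin{equation}\label{eq:local}
  \sqcap(X,Y)+\sqcap^*(X,Y)=\lambda(X)+\lambda(Y)-\lambda(X\cup Y).
\end{equation}

\subsection{Branch-width}

A \emph{branch-decomposition} of $M$ is a tree, with at least one edge
and with all degrees $1$ or $3$, in which the elements of $E$ label
distinct leaves; some leaves may be unlabeled.  Deleting an edge splits
the labels into sets $X$ and $\ov{X}$, which the edge \emph{displays};
the \emph{width} of the edge is $\lambda(X)+1$.  The
\emph{branch-width} $bw(M)$ is the least $k$ for which some
branch-decomposition has all edges of width at most $k$.

We use three standard facts.  First, if $|E|\geq2$, then every
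branch-decomposition has an edge that displays two sets of size at
least $|E|/3$.  Second, $bw(M)=1$ if and only if $M$ consists of loops
and coloops.  Third, a matroid of branch-width at most $2$ has neither
$U_{2,4}$ nor $M(K_4)$ as a minor, and so is graphic.

\subsection{Cyclic flats and configurations}

A \emph{cyclic flat} is a flat that is a union of circuits.  The cyclic
flats of $M$ form a lattice $\Z(M)$, in which the join of a family is
the closure of its union, and the meet is its intersection with the
coloops of the restriction to that intersection removed.  The cyclic
flats of $M^*$ are the complements of those of $M$.

For $X\subseteq E$, let $z(X)$ be the closure of the union of the
circuits of $M|X$.  This is a cyclic flat, and $z$ preserves inclusion.
Also,
\begin{equation}\label{eq:zcl}
  z(X)\subseteq\cl(X)\qquad\text{and}\qquad
  E-z(\ov{X})\subseteq\cl^*(X),
\end{equation}
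the latter because $E-\cl^*(X)$ is the union of the circuits of
$M|\ov{X}$.  For all sets $X$ and $A$,
\begin{equation}\label{eq:rank}
  r(X)\leq r(A)+|X-A|,\qquad\text{with equality if } A=z(X).
\end{equation}
Thus the cyclic flats and their ranks determine $M$.

For matroids $M$ and $N$ with $|E(M)|=|E(N)|$, a \emph{configuration
  isomorphism} is a lattice isomorphism $Z\mapsto Z'$ from $\Z(M)$ onto
$\Z(N)$ that preserves size and rank.  The matroids \emph{have the same
  configuration} if such a map exists.  In that case $r(M)=r(N)$, the
map $\ov{Z}\mapsto\ov{Z'}$ is a configuration isomorphism from $M^*$ to
$N^*$, and, for $F\in\Z(M)$, the given map restricts to one from $M|F$
to $N|F'$.  The configuration determines $g(M)$, which, if $M$ has a
circuit, is one more than the least rank of a nonempty cyclic flat.
Uniform matroids are determined by their configurations, since they are
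the matroids that have no cyclic flats other than $\emptyset$ and $E$.

\subsection{Transversal matroids and positroids}

Assign to each $e\in E$ a nonempty subset of a finite set $V$, called
its \emph{support}.  The subsets of $E$ whose supports have distinct
representatives are the independent sets of a \emph{transversal
  matroid}.  For $U\subseteq V$, let $E[U]$ be the set of elements
whose supports are subsets of $U$.  By K\"onig's theorem,
\begin{equation}\label{eq:konig}
  r(X)=\min\{|U|+|X-E[U]|\,:\,U\subseteq V\}.
\end{equation}

A \emph{positroid} is a matroid that is represented by a real matrix of
full row rank whose maximal minors are all nonnegative.  A \emph{cyclic
  interval} in a linear order is an interval or the complement of one.
We use the following result of Bonin \cite{Bonin}.

\begin{thm}\label{thm:pos}
  A loopless matroid $M$ is a positroid if and only if $E$ has a linear
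  order with this property: for each proper connected flat $F$ with
  $|F|\geq2$, each component of $M/F$ that has at least two elements
  lies in a cyclic interval that is disjoint from $F$.
\end{thm}

\section{Corresponding cyclic flats}\label{sec:compare}

Throughout this section, $Z\mapsto Z'$ is a configuration isomorphism
from $M$ to $N$, and $E=E(M)$.  Such a map need not preserve the sizes
of unions and intersections.  The first lemma limits how much they can
change.

\begin{lemma}\label{lem:basic}
  Let $A_1,\ldots,A_m$ be cyclic flats of $M$, where $m\in\{2,3\}$.
  \begin{itemize}
  \item[(1)] If $(A_1,A_2)$ is a modular pair, then
    $|A_1'\cap A_2'|\leq|A_1\cap A_2|$.
  \item[(2)] We have
    $\bigl|\bigcup_iA_i\bigr|-\bigl|\bigcup_iA_i'\bigr|\leq
    \sum_{i<j}\sqcap_M(A_i,A_j)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  A union of cyclic flats has the same rank as their join, so
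  \begin{equation}\label{eq:cap}
    r_N(A_i'\cap A_j')\leq\sqcap_N(A_i',A_j')=\sqcap_M(A_i,A_j).
  \end{equation}
  An intersection of cyclic flats has the same nullity as their meet,
  so for nonempty $I\subseteq[m]$,
  \begin{equation}\label{eq:null}
    \Bigl|\bigcap_{i\in I}A_i'\Bigr|-\Bigl|\bigcap_{i\in I}A_i\Bigr|
    =r_N\Bigl(\bigcap_{i\in I}A_i'\Bigr)
    -r_M\Bigl(\bigcap_{i\in I}A_i\Bigr).
  \end{equation}
  These give statement (1), and statement (2) for $m=2$.  For $m=3$, by
  inclusion--exclusion and (\ref{eq:null}), the left side of (2) is
  $$\sum_{i<j}\bigl(r_N(A_i'\cap A_j')-r_M(A_i\cap A_j)\bigr)
  -r_N(A_1'\cap A_2'\cap A_3')+r_M(A_1\cap A_2\cap A_3).$$ This is at
  most $\sum_{i<j}r_N(A_i'\cap A_j')$, so (\ref{eq:cap}) completes the
  proof.
\end{proof}

For $A,B\in\Z(M)$, define
$$\mu_M(A,B)=r(A)+r(B)-r(M)+|E-(A\cup B)|.$$
By (\ref{eq:rank}), for each $X\subseteq E$,
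\begin{equation}\label{eq:lammu}
  \lambda_M(X)\leq\mu_M(A,B)+|X\cap(B-A)|+|\ov{X}\cap(A-B)|,
\end{equation}
and equality holds if $A=z(X)$ and $B=z(\ov{X})$.  In particular,
\begin{equation}\label{eq:mulam}
  \mu_M(z(X),z(\ov{X}))\leq\lambda_M(X).
\end{equation}

\begin{lemma}\label{lem:edge}
  If $A,B\in\Z(M)$, then $\mu_N(A',B')\leq2\mu_M(A,B)$.
\end{lemma}

\begin{proof}
  By Lemma \ref{lem:basic},
  $$\mu_N(A',B')-\mu_M(A,B)=|A\cup B|-|A'\cup B'|\leq\sqcap_M(A,B).$$
  Also, $\sqcap_M(A,B)\leq\mu_M(A,B)$ since
  $r(M)\leq r(A\cup B)+|E-(A\cup B)|$.
\end{proof}

Lemma \ref{lem:edge} is all that we need for $\tau$ and $\kappa$.  For
branch-width, we also need a counterpart for the three sets that meet
at a vertex of a branch-decomposition.

\begin{lemma}\label{lem:vertex}
  Let $(X_1,X_2,X_3)$ be a partition of $E$.  Set $A_i=z(X_i)$ and
  $B_i=z(\ov{X_i})$, and let
  $C_N=\bigl(\bigcap_iB_i'\bigr)-\bigl(\bigcup_iA_i'\bigr)$.  Then
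  $$|C_N|+\sum_{i=1}^3\mu_N(A_i',B_i')\leq2\sum_{i=1}^3\lambda_M(X_i).$$
\end{lemma}

\begin{proof}
  Denote the left side by $s_N$.  Define $C_M$ and $s_M$ in the same
  way, using the sets $A_i$ and $B_i$.  The case of equality in
  (\ref{eq:lammu}) gives
  $\lambda_M(X_i)\geq\mu_M(A_i,B_i)+|X_i\cap C_M|$, so
  $s_M\leq\sum_i\lambda_M(X_i)$.  It therefore suffices to show that
  $s_N-s_M\leq\sum_i\lambda_M(X_i)$.

  We have $A_i\subseteq B_j$ whenever $i\ne j$.  We claim that this
  implies that
  \begin{equation}\label{eq:count}
    |C_M|+\sum_i|E-(A_i\cup B_i)|=
    \Bigl|E-\bigcup_iA_i\Bigr|+\sum_i|\ov{B_i}|
    -\Bigl|\bigcup_i\ov{B_i}\Bigr|.
  \end{equation}
  An element of some $A_i$ is in at most one set $\ov{B_j}$, namely
  $\ov{B_i}$, and it contributes $0$ to each side.  An element that is
  in no $A_i$ and in exactly $t$ of the sets $\ov{B_j}$ contributes
  $\max\{t,1\}$ to each side.  This proves (\ref{eq:count}).  The same
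  identity holds in $N$, since $A_i'\subseteq B_j'$ whenever $i\ne j$.
  Subtracting gives
  $$s_N-s_M=\Bigl(\Bigl|\bigcup_iA_i\Bigr|-\Bigl|\bigcup_iA_i'\Bigr|\Bigr)
  +\Bigl(\Bigl|\bigcup_i\ov{B_i}\Bigr|
  -\Bigl|\bigcup_i\ov{B_i'}\Bigr|\Bigr).$$
  Apply Lemma \ref{lem:basic} to $M$ and to $M^*$, and then use
  (\ref{eq:zcl}) and (\ref{eq:local}), to get
  \begin{align*}
    s_N-s_M
    &\leq\sum_{i<j}\bigl(\sqcap_M(A_i,A_j)
      +\sqcap_M^*(\ov{B_i},\ov{B_j})\bigr)\\
    &\leq\sum_{i<j}\bigl(\sqcap_M(X_i,X_j)+\sqcap_M^*(X_i,X_j)\bigr)\\
    &=\sum_{i<j}\bigl(\lambda_M(X_i)+\lambda_M(X_j)
      -\lambda_M(X_i\cup X_j)\bigr).
  \end{align*}
  The last sum is $\sum_i\lambda_M(X_i)$, since $X_i\cup X_j$ is the
  complement of the third block.
\end{proof}

\section{Tutte connectivity and vertical connectivity}\label{sec:conn}

We first express vertical connectivity in terms of cyclic flats.

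\begin{lemma}\label{lem:kappa}
  For any matroid $M$,
  $$\kappa(M)=\min\bigl(\{r(M)\}\cup\{\mu_M(A,B)+1\,:\,A,B\in\Z(M)
  \text{ and neither spans}\}\bigr).$$
\end{lemma}

\begin{proof}
  If neither $X$ nor $\ov{X}$ spans, then neither $z(X)$ nor
  $z(\ov{X})$ spans.  Hence, by (\ref{eq:kappa}) and (\ref{eq:mulam}),
  $\kappa(M)$ is at least the right side.

  For the reverse inequality, set $r=r(M)$ and let $A$ and $B$ be
  nonspanning cyclic flats with $\mu_M(A,B)\leq r-2$.  That inequality
  says that
  $$|E(M)-(A\cup B)|\leq(r-1-r(A))+(r-1-r(B)).$$
  Thus $E(M)-(A\cup B)$ has a partition $(H_1,H_2)$ for which neither
  $A\cup H_1$ nor $B\cup H_2$ spans.  For $X=A\cup H_1$, neither $X$
  nor $\ov{X}$ spans, and $\lambda(X)\leq\mu_M(A,B)$ by
  (\ref{eq:lammu}).  So $\kappa(M)\leq\mu_M(A,B)+1$.
\end{proof}

\begin{thm}\label{thm:connbound}
  If $M$ and $N$ have the same configuration and positive rank, then
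  $\kappa(N)\leq2\kappa(M)-1$ and $\tau(N)\leq2\tau(M)-1$.
\end{thm}

\begin{proof}
  Lemmas \ref{lem:edge} and \ref{lem:kappa} give
  $\kappa(N)-1\leq2(\kappa(M)-1)$.  If either matroid is uniform, then
  they are isomorphic.  Otherwise the second inequality follows from
  the first by (\ref{eq:tau}), since $g(M)=g(N)$.
\end{proof}

To realize all values, we interpolate between the two matroids that
Bonin and Long used for Tutte connectivity.  Those are the cases $d=0$
and $d=k$ in the next proof.

\begin{thm}\label{thm:conn}
  For positive integers $p\leq q$, the following statements are
  equivalent:
  \begin{itemize}
  \item[(1)] $q\leq2p-1$,
  \item[(2)] some matroids $M$ and $N$ with the same configuration have
    $\tau(M)=p$ and $\tau(N)=q$,
  \item[(3)] some matroids $M$ and $N$ with the same configuration have
    $\kappa(M)=p$ and $\kappa(N)=q$.
  \end{itemize}
  When they hold, one pair of self-dual transversal positroids
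  satisfies both (2) and (3).
\end{thm}

\begin{proof}
  By Theorem \ref{thm:connbound}, each of (2) and (3) implies (1); note
  that matroids of rank $0$ with the same configuration are isomorphic.
  Now assume (1).  If $p=1$, take both matroids to be
  $U_{1,2}\oplus U_{1,2}$.  Otherwise set $k=p-1$.

  For $d\in[0,k]$, define a transversal matroid $P_d$ as follows.  Let
  $V$ be the disjoint union of $k$-sets $V_0$, $V_1$, and $V_2$.  The
  ground set $E$ is the disjoint union of sets $C_0$, $C_1$, $C_2$, and
  $C_3$ of sizes $d$, $3k-d$, $3k-d$, and $d$, whose elements have
  supports $V_0$, $V_0\cup V_1$, $V_0\cup V_2$, and $V$, respectively.
  Set $A=C_0\cup C_1$ and $B=C_0\cup C_2$.  Since $d\leq k$, Equation
  (\ref{eq:konig}) becomes
  $$r(X)=\min\{|X|,\;2k+|X-A|,\;2k+|X-B|,\;3k\}.$$
  So the cyclic flats are $\emptyset$, the two sets $A$ and $B$ of size
  $3k$ and rank $2k$, and the set $E$ of size $6k$ and rank $3k$.  Thus
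  the configuration does not depend on $d$.  Interchanging $C_0$ and
  $C_3$ gives an isomorphism onto the dual.  In the order
  $C_1,C_0,C_2,C_3$, both $A$ and $B$ are intervals, so $P_d$ is a
  positroid by Theorem \ref{thm:pos}.

  We have $\mu(A,B)=k+d$, and the other values of $\mu$ on nonspanning
  cyclic flats are $2k$, $3k$, and $4k$.  Also, $g(P_d)=2k+1$.  By
  Lemma \ref{lem:kappa} and (\ref{eq:tau}),
  $\kappa(P_d)=\tau(P_d)=k+d+1$.  Take $M=P_0$ and $N=P_{q-p}$.
\end{proof}

\section{Branch-width}\label{sec:bw}

A configuration isomorphism gives no correspondence between elements,
so we cannot just relabel a branch-decomposition.  Instead, we use the
cyclic flats along its edges to find a place in the tree for each
element of the second matroid.

\begin{thm}\label{thm:bwbound}
  If $M$ and $N$ have the same configuration, then
  $bw(N)\leq2\,bw(M)-1$.
\end{thm}

\begin{proof}
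  Let $Z\mapsto Z'$ be a configuration isomorphism from $M$ to $N$, and
  set $k=bw(M)-1$.  If $k=0$, then $M$, and so $N$, has only one cyclic
  flat, so $bw(N)=1$.  Assume that $k\geq1$, and let $T$ be a
  branch-decomposition of $M$ in which each displayed set $X$ has
  $\lambda_M(X)\leq k$.

  For adjacent vertices $u$ and $v$ of $T$, call the component of
  $T-uv$ that contains $v$ the \emph{$v$-side} of $uv$, and let
  $X_{uv}$ be its set of labels.  Set $Z_{uv}=z(X_{uv})'$ and
  $\mu_{uv}=\mu_N(Z_{uv},Z_{vu})$.  By Lemma \ref{lem:edge} and
  (\ref{eq:mulam}), $\mu_{uv}\leq2k$.

  Say that $e\in E(N)$ \emph{directs $uv$ toward $v$} if
  $e\in Z_{uv}-Z_{vu}$.  Suppose that it does, and let $xy$ be an edge
  on the $u$-side, with $y$ the end nearer to $u$.  Then
  $X_{uv}\subseteq X_{xy}$ and $X_{yx}\subseteq X_{vu}$, so
  $Z_{uv}\subseteq Z_{xy}$ and $Z_{yx}\subseteq Z_{vu}$.  Hence $e$
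  directs $xy$ toward $y$.  Choose as the \emph{home} of $e$ an edge
  that $e$ does not direct, if there is one, and otherwise a vertex
  toward which $e$ directs all incident edges.  By what we just showed,
  \begin{itemize}
  \item[$(*)$] if $e$ directs $uv$ toward $v$, then the home of $e$ is
    on the $v$-side of $uv$.
  \end{itemize}

  If $v$ is a leaf with neighbor $u$, then $|X_{uv}|\leq1$, so $Z_{uv}$
  is the least cyclic flat of $N$.  Thus no element has a leaf as its
  home; in this case, set $H_{vu}=\emptyset$.  Now let $v$ have
  neighbors $v_1,v_2,v_3$.  The elements with home $v$ are in the set
  $C_N$ of Lemma \ref{lem:vertex} for the partition
  $(X_{vv_1},X_{vv_2},X_{vv_3})$, so there are at most
  $\sum_i(2k-\mu_{vv_i})$ of them.  Each summand is nonnegative, so we
  can partition these elements into sets $H_{vv_1}$, $H_{vv_2}$, and
  $H_{vv_3}$ with
  \begin{equation}\label{eq:slack}
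    |H_{vv_i}|\leq2k-\mu_{vv_i}.
  \end{equation}

  We now form a branch-decomposition of $N$.  Erase the labels of $T$.
  Subdivide each edge $uv$, and attach one labeled leaf to each new
  vertex, so that the labels, read from $u$ to $v$, are the elements of
  $H_{uv}$, then the elements with home $uv$, and then the elements of
  $H_{vu}$.  Each edge at a new leaf has width at most $2\leq2k+1$.

  Consider an edge of the path that replaces $uv$, and let $Y$ be the
  set that it displays on the same side as $v$.  By $(*)$, an element
  of $Z_{vu}-Z_{uv}$ has its home on the $u$-side of $uv$, so it can be
  in $Y$ only if it is in $H_{uv}$.  Likewise, an element of
  $Z_{uv}-Z_{vu}$ can be in $\ov{Y}$ only if it is in $H_{vu}$.  So
  (\ref{eq:lammu}) gives
  $$\lambda_N(Y)\leq\mu_{uv}+|Y\cap H_{uv}|+|\ov{Y}\cap H_{vu}|.$$
  Since $H_{uv}$ precedes $H_{vu}$ along the path, at least one of the
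  last two terms is zero.  Thus $\lambda_N(Y)\leq2k$ by
  (\ref{eq:slack}).
\end{proof}

The examples that attain this bound have two bands of elements.  The
configuration detects only the sum of the widths of the bands, while
the branch-width detects their maximum.

\begin{dfn}\label{def:band}
  Fix $k\geq2$ and $d\in[0,k]$.  Set $a=k-d$, $b=k+d$, and $n=20k$.
  Let $B_{k,d}$ be the transversal matroid, with $V=[n]$, whose ground
  set $E$ consists of
  \begin{itemize}
  \item an element $x_i$ with support $[i,i+a]$ for each $i\in[n-a]$,
    and
  \item an element $y_i$ with support $[i,i+b]$ for each $i\in[n-b]$.
  \end{itemize}
\end{dfn}

A \emph{run} of a set $U\subseteq[n]$ is a maximal interval in $U$.
Call a run \emph{long} if it has more than $2k$ elements, and
\emph{short} otherwise.  Call $U$ \emph{admissible} if all of its runs
are long.

\begin{lemma}\label{lem:bandflats}
  The map $U\mapsto E[U]$ is an isomorphism from the admissible sets,
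  ordered by inclusion, onto $\Z(B_{k,d})$.  If $U$ is admissible and
  has $c$ runs, then $E[U]$ has rank $|U|$ and size $2|U|-2kc$.  Thus
  the configuration of $B_{k,d}$ does not depend on $d$.
\end{lemma}

\begin{proof}
  Set $\delta(U)=|E[U]|-|U|$.  Since supports are intervals,
  $\delta(U)$ is the sum of the values of $\delta$ on the runs of $U$.
  For a run $I$ with $\ell$ elements,
  $$\delta(I)=\max\{\ell-a,0\}+\max\{\ell-b,0\}-\ell.$$
  This is at most $0$ if $I$ is short, and it is $\ell-2k>0$ if $I$ is
  long.  That gives the formula for the size.  It also shows that
  $\delta(W)<\delta(U)$ if $U$ is admissible and $W\subsetneq U$: we
  may discard the short runs of $W$, and then
  $\delta(W\cap I)\leq\delta(I)$ for each run $I$ of $U$, with equality
  only if $I\subseteq W$.

  Let $U$ be admissible.  By (\ref{eq:konig}), the nullity of $E[U]$ is
  the maximum, over $W\subseteq[n]$, of
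  $$|E[U]\cap E[W]|-|W|=\delta(U\cap W)-|W-U|.$$
  This maximum is attained only at $W=U$.  Hence $r(E[U])=|U|$, and
  deleting any element of $E[U]$ lowers the nullity, so the restriction
  to $E[U]$ has no coloops.  Each element outside $E[U]$ can be given a
  representative outside $U$, so $E[U]$ is a flat.

  Conversely, let $Z$ be a cyclic flat, and choose $U$ with
  $r(Z)=|U|+|Z-E[U]|$.  Discarding a short run of $U$ does not increase
  the right side, so we may take $U$ to be admissible.  The elements of
  $Z-E[U]$ are coloops of the restriction to $Z$, so $Z\subseteq E[U]$.
  These flats have the same rank, so they are equal.  Finally, an
  admissible set $U$ is the union of the supports of the elements of
  $E[U]$, so the map is an order isomorphism.
\end{proof}

In particular, $B_{k,d}$ has rank $n$ and has $2n-2k=38k$ elements.

\begin{lemma}\label{lem:bandpos}
  The matroid $B_{k,d}$ is a positroid.
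\end{lemma}

\begin{proof}
  Use the order $x_1,\ldots,x_{n-a},y_{n-b},\ldots,y_1$.  A connected
  flat $F$ with $|F|\geq2$ is $E[U]$ for a single long run $U=[s,t]$.
  Its complement is the union of the cyclic intervals
  $$L=\{x_i,y_i\,:\,i<s\}\quad\text{and}\quad
  R=\{x_i\,:\,i>t-a\}\cup\{y_i\,:\,i>t-b\}.$$ Since $F\cup L=E[[1,t]]$
  and $F\cup R=E[[s,n]]$, the ranks of $L$ and $R$ in $B_{k,d}/F$ are
  $s-1$ and $n-t$.  Their sum is the rank of $B_{k,d}/F$, so each
  component of that contraction lies in $L$ or in $R$.  Now apply
  Theorem \ref{thm:pos}.
\end{proof}

\begin{lemma}\label{lem:bandbw}
  The branch-width of $B_{k,d}$ is $k+d+1$.
\end{lemma}

\begin{proof}
  Let $E_j$ consist of $x_j$ and, if it exists, $y_j$.  Take a
  branch-decomposition whose displayed sets are, up to complements, the
  singletons, the sets $E_j$, and the sets $X_j=E_1\cup\cdots\cup E_j$.
  We have $\lambda(E_j)\leq2\leq b$.  Supports of elements of $X_j$ lie
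  in $[1,j+b]$, and all other supports lie in $[j+1,n]$, so
  $\lambda(X_j)\leq(j+b)+(n-j)-n=b$.  Thus $bw(B_{k,d})\leq b+1$.

  Since $|E|/3>12k\geq6b$, the reverse inequality will follow by
  showing that if $\lambda(X)<b$, then $X$ or $\ov{X}$ has fewer than
  $6b$ elements.  Let $U_1$ and $U_2$ attain the minimum in
  (\ref{eq:konig}) for $X$ and $\ov{X}$, respectively.  Set
  $S_i=[n]-U_i$ and $I=S_1\cap S_2$, and let $D$ be the set of elements
  whose supports meet both $S_1$ and $S_2$.  Each element of $D$ is in
  $X-E[U_1]$ or in $\ov{X}-E[U_2]$, so
  $$\lambda(X)\geq|U_1|+|U_2|-n+|D|=|U_1\cap U_2|-|I|+|D|.$$
  Let $K=[b+1,n-b]$.  For $s\in I-K$, the set $D$ contains $x_s$ if
  $s\leq b$, and $x_{s-a}$ if $s>n-b$; these elements are distinct.
  So, writing $D_y$ for the set of elements $y_i$ in $D$,
  \begin{equation}\label{eq:band}
    \lambda(X)\geq|U_1\cap U_2|-|I\cap K|+|D_y|.
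  \end{equation}

  Suppose that both $S_1$ and $S_2$ meet $K$.  If $I\cap K$ is
  nonempty, with least element $s$, then $y_i\in D_y$ for all $i$ in
  $(I\cap K)\cup[s-b,s-1]$.  If $I\cap K=\emptyset$, choose $s<t$ in
  $K$, one in $S_1$ and the other in $S_2$, with $t-s$ minimum.  Then
  $[s+1,t-1]\subseteq U_1\cap U_2$, and $y_i\in D_y$ whenever
  $t-b\leq i\leq s$.  In both cases, (\ref{eq:band}) gives the
  contradiction $\lambda(X)\geq b$.

  By symmetry, we may therefore assume that $K\subseteq U_2$.  Then
  $r(\ov{X})\geq n-2b$, so $r(X)=\lambda(X)+n-r(\ov{X})<3b$.  The
  elements $x_i$ form an independent set, as do the elements $y_i$, so
  $|X|\leq2r(X)<6b$.
\end{proof}

The exceptional case in the next result uses Theorem \ref{thm:graphic},
whose proof does not depend on this section.

\begin{thm}\label{thm:bw}
  For positive integers $p\leq q$, there are matroids $M$ and $N$ with
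  the same configuration, with $bw(M)=p$, and with $bw(N)=q$, if and
  only if $q\leq2p-1$ and $(p,q)\ne(2,3)$.  When they exist, $M$ and
  $N$ can be taken to be transversal positroids.
\end{thm}

\begin{proof}
  The inequality is necessary by Theorem \ref{thm:bwbound}.  If
  $bw(M)=2$, then $M$ is graphic, so $N\cong M$ by Theorem
  \ref{thm:graphic}; this excludes $(2,3)$.  The pairs $(1,1)$ and
  $(2,2)$ are realized by two copies of $U_{2,2}$ and of $U_{1,2}$,
  respectively.  For $p\geq3$, take $M=B_{p-1,0}$ and $N=B_{p-1,q-p}$,
  and apply Lemmas \ref{lem:bandflats}--\ref{lem:bandbw}.
\end{proof}

\section{Graphic matroids}\label{sec:graphic}

A bijection $\theta:E(M)\to E(N)$ \emph{induces} a configuration
isomorphism $Z\mapsto Z'$ if $\theta(Z)=Z'$ for all $Z\in\Z(M)$.  Such
a bijection is a matroid isomorphism by (\ref{eq:rank}).  Call $M$
\emph{rigid} if every configuration isomorphism from $M$ to any matroid
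is induced by a bijection.  The dual of a rigid matroid is rigid.

Call $e\in E(M)$ and $e'\in E(N)$ \emph{matched} if, for all
$Z\in\Z(M)$, we have $e\in Z$ if and only if $e'\in Z'$.  A bijection
$\theta$ induces $Z\mapsto Z'$ exactly when each $e$ is matched with
$\theta(e)$.  Elements of $N$ that are matched with the same element of
$M$ lie in the same cyclic flats.  Hence, if some bijection induces
$Z\mapsto Z'$, then any injection that sends each element of a subset
of $E(M)$ to a matched element extends to such a bijection.

\begin{lemma}\label{lem:sum}
  Let $Z\mapsto Z'$ be a configuration isomorphism from a loopless
  matroid $M$ to $N$.  If $Z\in\Z(M)$ and $M|Z$ has components
  $Z_1,\ldots,Z_m$, then each $Z_i$ is a cyclic flat, and $Z'$ is the
  disjoint union of $Z_1',\ldots,Z_m'$.
\end{lemma}

\begin{proof}
  The first assertion is clear.  Distinct sets $Z_i$ are disjoint and
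  form modular pairs, so the sets $Z_i'$ are disjoint by Lemma
  \ref{lem:basic}.  They are subsets of $Z'$, and their sizes add to
  $|Z'|$.
\end{proof}

\begin{lemma}\label{lem:parallel}
  Let $M$ be connected.  If $\{e,f\}$ is a parallel pair and $M\del e$
  is rigid, or if $\{e,f\}$ is a series pair and $M/e$ is rigid, then
  $M$ is rigid.
\end{lemma}

\begin{proof}
  By duality, we may assume that $\{e,f\}$ is a parallel pair.  Let
  $Z\mapsto Z'$ be a configuration isomorphism from $M$ to $N$.  The
  parallel class $P$ of $e$ is a cyclic flat of rank $1$, so $P'$ is a
  parallel class of $N$.  Each cyclic flat contains $P$ or is disjoint
  from it, and likewise for $P'$, so each element of $P$ is matched
  with each element of $P'$.  Fix distinct $e',f'\in P'$.

  Call $Z\in\Z(M)$ \emph{exceptional} if $|P|=2$ and $P$ is a component
  of $M|Z$.  Equivalently, $|P|=2$, $P\subseteq Z$, and $Z$ contains a
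  cyclic flat of size $|Z|-2$ that does not contain $P$.  Thus $Z$ is
  exceptional if and only if $Z'$ has the corresponding property for
  $P'$.  The cyclic flats of $M\del e$ are the sets $Z-e$ for which $Z$
  is not exceptional, and likewise for $N\del e'$.  So
  $Z-e\mapsto Z'-e'$ is a configuration isomorphism from $M\del e$ to
  $N\del e'$.  It is induced by a bijection $\theta$, which we may
  choose with $\theta(f)=f'$.  Set $\theta(e)=e'$.  Then $\theta(Z)=Z'$
  if $Z$ is not exceptional.  If $Z$ is exceptional, then
  $\theta(P)=P'$ and the other components of $M|Z$ are not exceptional,
  so $\theta(Z)=Z'$ by Lemma \ref{lem:sum}.
\end{proof}

The next proof uses the classical idea, which goes back to Whitney
\cite{Whitney}, of recovering a $3$-connected graph from its vertex
stars.  Here a counting argument shows that the images of the stars fit
together as they do in the graph, even though $N$ is not assumed to be
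graphic.

\begin{thm}\label{thm:graphic}
  Every graphic matroid is rigid.  Thus, if $M$ is graphic or cographic
  and $N$ is any matroid with the same configuration, then $N\cong M$.
\end{thm}

\begin{proof}
  We induct on $|E|$, where $E=E(M)$; the case $|E|\leq1$ is trivial.
  Let $Z\mapsto Z'$ be a configuration isomorphism from the graphic
  matroid $M$ to $N$.  The loops form the least cyclic flat and the
  coloops form the complement of the greatest, so if there are any, we
  can delete them from both matroids and use induction.  If $M$ has no
  loops or coloops but is disconnected, apply induction to its
  components and use Lemma \ref{lem:sum}.  By Lemma \ref{lem:parallel},
  we may thus assume that $M=M(G)$, where $G$ is simple, is
  $2$-connected, and has minimum degree at least $3$.

  The nonempty connected cyclic flats of $M$ are the edge sets of the
  $2$-connected induced subgraphs of $G$.  By counting vertices, we see
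  that the edge sets of two connected induced subgraphs form a modular
  pair if the subgraphs have a nonempty connected intersection.

  If $G$ is $3$-connected, let $uv$ be an edge and set
  $K=V(G)-\{u,v\}$.  Otherwise choose a vertex cut $\{u,v\}$ and the
  vertex set $K$ of a component of $G-\{u,v\}$ with $|K|$ minimum.  Let
  $A$ be the set of edges that have an end in $K$, and set $B=E-A$.
  Let $H$ be the graph on $K\cup\{u,v\}$ that consists of $A$ and an
  edge $uv$.  Then $H$ is $3$-connected.  Indeed, $|K|\geq2$ by the
  degree condition, and a vertex cut of size $2$ in $H$ would cut off a
  proper subset of $K$ in $G$.  We obtain $G$ from $H$ by replacing the
  edge $uv$ by $B$.

  \smallskip

  \emph{Step 1: locating the elements of $A$ in $N$.}  For $w\in V(H)$,
  let $Y_w$ be the edge set of $H-w$, with $uv$, if it is present,
  replaced by $B$.  Thus $Y_w=E(G-w)$ for $w\in K$, while
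  $Y_u=E(G[K\cup v])$ and $Y_v=E(G[K\cup u])$.  Each graph $H-w$ is
  $2$-connected and each graph $H-w-x$ is connected, so the sets $Y_w$
  are cyclic flats and any two of them form a modular pair.  Set
  $D_w=E-Y_w$ and $\widetilde{D}_w=E(N)-Y_w'$.  Then
  $|\widetilde{D}_w|=|D_w|$ and, by Lemma \ref{lem:basic},
  \begin{equation}\label{eq:stars}
    |\widetilde{D}_w\cap\widetilde{D}_x|\leq|D_w\cap D_x|.
  \end{equation}
  Each element of $E$ is in exactly two of the sets $D_w$: an edge
  $wx\in A$ is in $D_w$ and $D_x$, and an edge in $B$ is in $D_u$ and
  $D_v$.  So, if $c(e)$ is the number of sets $\widetilde{D}_w$ that
  contain $e\in E(N)$, then $\sum_ec(e)=2|E|$ and
  $\sum_e\binom{c(e)}{2}\leq|E|$.  Hence
  $$\sum_e(c(e)-2)^2=2\sum_e\binom{c(e)}{2}-3\sum_ec(e)+4|E|\leq0.$$
  Thus $c(e)=2$ for all $e$, and equality holds in (\ref{eq:stars}) for
  all $w$ and $x$.  For $wx\in A$, let $\phi(wx)$ be the unique element
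  of $\widetilde{D}_w\cap\widetilde{D}_x$.  Then $\phi$ is injective,
  $\widetilde{D}_w=\phi(D_w)$ for $w\in K$, and the set
  $\widetilde{B}=E(N)-\phi(A)$ has $|B|$ elements.

  \smallskip

  \emph{Step 2: each $e\in A$ is matched with $\phi(e)$.}  By Lemma
  \ref{lem:sum}, it suffices to consider cyclic flats $Z=E(G[W])$ with
  $G[W]$ $2$-connected.  Write $e=wx$ with $w\in K$.

  Assume first that $e\notin Z$.  If an end of $e$ is in $K-W$, then
  $Z\subseteq Y_w$ or $Z\subseteq Y_x$.  Otherwise $w\in W$ and
  $x\in\{u,v\}-W$; then $W\subseteq K\cup\{u,v\}$ since $G[W]$ is
  $2$-connected, so $Z\subseteq Y_x$.  In either case
  $\phi(e)\notin Z'$.  This shows that
  $Z'\cap\phi(A)\subseteq\phi(Z\cap A)$.

  Now assume that $e\in Z$.  Since $G[W]-w$ is connected, $(Z,Y_w)$ is
  a modular pair, so Lemma \ref{lem:basic} gives
  $|Z'\cap\widetilde{D}_w|\geq|Z\cap D_w|$.  By the previous paragraph,
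  $Z'\cap\widetilde{D}_w\subseteq\phi(Z\cap D_w)$.  These sets are
  therefore equal, so $\phi(e)\in Z'$.

  It follows that, for all $Z\in\Z(M)$,
  \begin{equation}\label{eq:trace}
    Z'\cap\phi(A)=\phi(Z\cap A)\qquad\text{and}\qquad
    |Z'\cap\widetilde{B}|=|Z\cap B|.
  \end{equation}

  \smallskip

  \emph{Step 3: locating the elements of $B$.}  Let $P$ be the edge set
  of a shortest path from $u$ to $v$ that uses only edges of $A$.  Then
  $F=B\cup P$ is a cyclic flat, and $F\ne E$ by the degree condition.
  By induction, some bijection $\psi:F\to F'$ induces the configuration
  isomorphism from $M|F$ to $N|F'$.  By Step 2, we may assume that
  $\psi$ agrees with $\phi$ on $P$.  Then $\psi(B)=\widetilde{B}$ by
  (\ref{eq:trace}).  Let $\theta:E\to E(N)$ be the bijection that
  agrees with $\phi$ on $A$ and with $\psi$ on $B$.

  By Lemma \ref{lem:sum} and (\ref{eq:trace}), it remains to show that
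  $Z'\cap\widetilde{B}=\psi(Z\cap B)$ for each connected cyclic flat
  $Z$.  This holds by (\ref{eq:trace}) if $Z\subseteq A$, and by the
  choice of $\psi$ if $Z\subseteq B$.  Otherwise the subgraph with edge
  set $Z$ contains both $u$ and $v$, and
  $$Z_1=(Z\cap B)\cup P\qquad\text{and}\qquad Z_2=(Z\cap B)\cup A$$
  are also edge sets of $2$-connected induced subgraphs.  Both $Z'$ and
  $Z_1'$ are subsets of $Z_2'$, and by (\ref{eq:trace}) all three sets
  have $|Z\cap B|$ elements in $\widetilde{B}$.  Since
  $Z_1\subseteq F$, we conclude that
  $$Z'\cap\widetilde{B}=Z_2'\cap\widetilde{B}=Z_1'\cap\widetilde{B}
  =\psi(Z\cap B).$$
  Thus $M$ is rigid.  The assertion about cographic matroids follows by
  duality.
\end{proof}

\section{The Tutte polynomial}\label{sec:tutte}

We close by showing that the Tutte polynomial places no bound on the
gap in vertical connectivity.  Our two matroids have the same
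truncation, and so are erections, in the sense of Crapo \cite{Crapo},
of a single matroid.  We construct them with the following lemma.

\begin{lemma}\label{lem:lower}
  Let $K$ be a matroid of rank $r$, and let $\mathcal{H}$ be a
  collection of proper subsets of $E(K)$ such that
  \begin{itemize}
  \item[(1)] each member of $\mathcal{H}$ contains the closure of each
    of its nonspanning subsets, and
  \item[(2)] any two members of $\mathcal{H}$ meet in a set of rank at
    most $r-2$.
  \end{itemize}
  Define $\rho(X)$ to be $r-1$ if $X$ spans $K$ and lies in a member of
  $\mathcal{H}$, and $r_K(X)$ otherwise.  Then $\rho$ is the rank
  function of a rank-$r$ matroid $K_{\mathcal{H}}$.
\end{lemma}

\begin{proof}
  Clearly $\rho(\emptyset)=0$ and
  $\rho(X)\leq\rho(X\cup e)\leq\rho(X)+1$.  Assume that
  $\rho(X\cup e)=\rho(X\cup f)=\rho(X)$; we must show that
  $\rho(X\cup\{e,f\})=\rho(X)$.  This follows from the same property of
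  $r_K$ unless $\rho(X)=r-1$ and $X$ lies in some $J\in\mathcal{H}$.
  In that case, $J$ is the only member that contains $X$, by (2).  With
  (1), this gives $e,f\in J$, so $\rho(X\cup\{e,f\})=r-1$.
\end{proof}

\begin{thm}\label{thm:tutte}
  For each $r\geq4$, there are matroids $M$ and $N$ of rank $r$ that
  have the same Tutte polynomial, with $\kappa(M)=2$ and $\kappa(N)=r$.
\end{thm}

\begin{proof}
  We count sets by size, using the variable $u$, and we set $t=1+u$.
  Let $\Gamma$ be the cycle matroid of the graph on $[0,r]$ that has
  one edge $a_i$ joining $0$ to $i$, for $i\in[r]$, and $r-j$ parallel
  edges joining $i$ to $j$, for $1\leq i<j\leq r$.  Set
  $S=\{a_1,\ldots,a_r\}$ and $Q=\{a_{r-1},a_r\}$; note that $Q$ is a
  flat.  Let $L$ be the ground set of a copy of $U_{2,r}$, and set
  $\Gamma_0=(\Gamma\del S)\oplus U_{2,r}$.  Sorting the subsets of
  $[r]$ by their two least elements shows that the subsets of $L$ of
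  rank $2$ are counted by $u^2\psi$, where
  $$\psi=\sum_{1\leq i<j\leq r}t^{r-j}=\sum_{l=0}^{r-2}(r-1-l)t^l.$$

  The matroids $\Gamma$ and $\Gamma_0$ have equally many sets of each
  size and each rank at most $2$.  To see this, identify $S$ with $L$.
  A set that has at most one element in $S$ has the same rank in both
  matroids, and in each of them the remaining sets of rank $2$ are
  counted by $u^2\psi$.  For $j\geq0$, let $\delta_j$ be the generating
  function for the sets of rank at least $r-j$ in $\Gamma$, minus that
  for $\Gamma_0$.  Then $\delta_j=0$ for $j\geq r-3$.  For $j\leq r-4$,
  the polynomial $\delta_j$ is divisible by $u^{r-j}$, so
  $\delta_j=u^{r-j-1}\gamma_j$ for an integer polynomial $\gamma_j$ in
  $t$ that vanishes at $t=1$.

  Let $\mathcal{C}$ be the set of finite sums of polynomials $t^w-1$
  with $w\geq1$.  Equivalently, $\mathcal{C}$ consists of the integer
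  polynomials in $t$ that vanish at $1$ and whose nonconstant terms
  have nonnegative coefficients.  We claim that for some
  $\beta\in\mathcal{C}$, all of the polynomials
  $\alpha_j=\gamma_j+\psi\beta$, for $j\in[0,r-4]$, are in
  $\mathcal{C}$.  Let $m$ be a positive integer that bounds the degrees
  of the $\gamma_j$, and take
  $$\beta=c\sum_{w=1}^m(t^w-1)+c'(t-1).$$
  Since $\psi$ has degree $r-2$ and positive coefficients, a large
  enough $c$ makes the coefficient of $t^i$ in each $\alpha_j$
  nonnegative for all $i\geq r-1$.  Since
  $\psi\cdot(t-1)=t+\cdots+t^{r-1}-(r-1)$, a large enough $c'$ then
  does the same for $i\in[r-2]$.  This proves the claim.  Let $W$ bound
  the degrees of $\beta$ and the $\alpha_j$.  So far, all choices
  depend only on $r$.

  Let $n$ be large, and let $H$ be the direct sum of $n$ copies of
  $U_{1,w}$ for each $w\in[W]$; call these summands \emph{classes}.
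  For a set $J$ of classes, let $\pi_J$ be the product of the factors
  $t^{|P|}-1$ over $P\in J$.  A \emph{block} is a set of $r-2$ classes,
  which we identify with their union.  Let $K$ be the truncation to
  rank $r$ of $\Gamma\oplus U_{2,r}\oplus H$, let $E=E(K)$, and let
  $s(X)$ be the generating function for the subsets of $X$ that span
  $K$.  For a block $F$,
  $$s(F\cup L)=u^2\psi\,\pi_F\qquad\text{and}\qquad
  s(F\cup Q)=u^2\pi_F.$$ Also, $s(E-L)-s(E-S)=\sum_J\pi_J\delta_{|J|}$,
  where $J$ ranges over the sets of at most $r-4$ classes.  Therefore
  \begin{equation}\label{eq:balance}
    s(E-L)+u^2\psi\sum_J\pi_Ju^{r-|J|-3}\beta
    =s(E-S)+u^2\sum_J\pi_Ju^{r-|J|-3}\alpha_{|J|}.
  \end{equation}

  Since $u=t-1$, each of the two sums over $J$ in (\ref{eq:balance}) is
  a sum of $O(n^{r-4})$ products of $r-2$ factors $t^w-1$ with
  $w\in[W]$.  Each such product is $\pi_F$ for $\Omega(n^{r-2})$ blocks
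  $F$, while a given block shares more than $r-4$ classes with only
  $O(n)$ blocks.  So, for large $n$, we can greedily choose one block
  for each product so that any two chosen blocks share at most $r-4$
  classes.  Let $\mathcal{F}$ and $\mathcal{F}'$ be the sets of blocks
  chosen for the left and right sums, respectively, and set
  $$\mathcal{H}=\{E-L\}\cup\{F\cup L\,:\,F\in\mathcal{F}\},\qquad
  \mathcal{H}'=\{E-S\}\cup\{F\cup Q\,:\,F\in\mathcal{F}'\}.$$ Both
  collections satisfy the hypotheses of Lemma \ref{lem:lower}:
  condition (1) holds because their members are flats of
  $\Gamma\oplus U_{2,r}\oplus H$, and condition (2) holds by the choice
  of the blocks.  Set $M=K_{\mathcal{H}}$ and $N=K_{\mathcal{H}'}$.
  The two sides of (\ref{eq:balance}) count the sets whose ranks drop
  from $r$ to $r-1$ in passing from $K$ to $M$ and to $N$,
  respectively.  Hence $M$ and $N$ have the same Tutte polynomial.

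  For any $X\subseteq E$, one of $X$ and $\ov{X}$, say $X$, meets at
  least $r$ classes.  Then $X$ spans $K$, and the only members of
  $\mathcal{H}$ and $\mathcal{H}'$ that can contain $X$ are $E-L$ and
  $E-S$.  If $X$ does not span $N$, then $\ov{X}$ contains $S$, which
  spans $N$.  Thus $\kappa(N)=r$ by (\ref{eq:kappa}).  If $X$ does not
  span $M$, then $r_M(X)=r-1$ and $L\subseteq\ov{X}$, so
  $\lambda_M(X)\geq1$.  Equality holds for $X=E-L$, and neither $L$ nor
  $E-L$ spans $M$, so $\kappa(M)=2$.
\end{proof}

\end{document}
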